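\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecture}{Conjecture}

\def\Ass{\operatorname{Ass}}
\def\reg{\operatorname{reg}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\kk{\mathbf{k}}
\newcommand{\comp}[1]{_{\langle #1\rangle}}

\begin{document}

\title[Symbolic powers and strongly chordal graphs]{Linear quotients of symbolic powers of edge ideals and strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all symbolic powers of the edge ideal $I(G)$ have linear quotients when the complement of $G$ is strongly chordal. Among the classes of graphs closed under gluing at a vertex, this is the largest one whose complements have componentwise linear symbolic powers. For an arbitrary cochordal graph $G$, we show that $I(G)^{(3)}$ has linear quotients, which settles the last open exponent in two conjectures of Ficarra, Moradi and R\"omer, and we characterize when $I(G)^{(4)}$ is componentwise linear. Moreover, we determine all pairs $(k,d)$ such that the $d$th component of $I(G)^{(k)}$ has linear resolution for every cochordal graph $G$.
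\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph on the vertex set $V$, let $S=K[V]$ be the polynomial ring over a field $K$, and let $I(G)\subset S$ be the edge ideal of $G$. By theorems of Fr\"oberg \cite{Fr} and of Herzog, Hibi and Zheng \cite{HHZ}, all powers of $I(G)$ have linear resolution precisely when $G$ is \textit{cochordal}, that is, when its complement $G^c$ is chordal. The symbolic powers $I(G)^{(k)}$ are usually generated in several degrees. For such an ideal $J$, the natural substitute for a linear resolution is to be \textit{componentwise linear}: for each $d$, the ideal $J\comp{d}$ generated by the forms of degree $d$ in $J$ should have linear resolution. Every ideal with linear quotients has this property \cite[Theorem 8.2.15]{HH}. Motivated by Minh's conjecture that $\reg I(G)^{(k)}=\reg I(G)^k$, Ficarra, Moradi and R\"omer \cite{FMR} proposed the following

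\begin{Conjecture}
Let $G$ be a cochordal graph and let $k\ge1$. Then
\begin{enumerate}
\item[(B)] $I(G)^{(k)}$ is componentwise linear,
\item[(C)] $I(G)^{(k)}$ has linear quotients.
\end{enumerate}
\end{Conjecture}

Their main result \cite[Theorem 2.3]{FMR} says that $\bigcap_{P\in\Ass I(G)}P^{k_P}$ is componentwise linear for all positive integers $k_P$, provided that $G^c$ is a block graph, a proper interval graph, or a chordal graph in which each vertex lies in at most two maximal cliques. This gives (B), but not (C), for these three families. They also proved (C) for $k=2$ \cite[Theorem 3.5]{FMR}.

Ahmed and Namiq \cite{AN} then showed that $\reg I(G)^{(k)}=2k$ for all cochordal graphs with an edge, and proofs of Minh's conjecture for all graphs have since appeared in the preprints \cite{CRS,CH,DM}. Componentwise linearity is more delicate. By \cite[Proposition 6.4]{AN}, (B) fails for each $k\ge4$. By \cite[Theorem 1.2]{AN}, the component $I(G)^{(k)}\comp{d}$ has linear resolution if $d\le k+1$ or $d\ge2k$. These results leave open the exponent $k=3$, the degrees between $k+2$ and $2k$, and the question of which graphs satisfy the conjectures. In this paper we settle the first two problems and give a sharp partial answer to the third. All results hold over any field.

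In Section \ref{sec1}, we study intersections of powers of monomial prime ideals, which Francisco and Van Tuyl \cite{FVT} call intersections of Veronese ideals. Theorem \ref{Thm:balanced} shows that those attached to totally balanced set families have linear quotients.

In Section \ref{sec2}, we deduce that $\bigcap_{P\in\Ass I(G)}P^{k_P}$ has linear quotients whenever $G^c$ is strongly chordal (Theorem \ref{Thm:main}). This class contains the three families above and all interval graphs. Thus the hypothesis of \cite[Theorem 2.3]{FMR} is weakened and its conclusion is strengthened. Like block graphs, strongly chordal graphs are closed under gluing at a vertex, and by Corollary \ref{Cor:optimal}, (B) fails for every larger class with this closure property.

In Section \ref{sec3}, we prove that $I(G)^{(k)}\comp{d}$ has linear quotients for every cochordal graph $G$ and every $d\ge 2k-1$, whereas linearity can fail in all the degrees $k+2,\dots,2k-2$ at once (Theorem \ref{Thm:degrees}). The argument also gives a short new proof of the formula $\reg I(G)^{(k)}=2k$.

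In Section \ref{sec4}, we prove (B) and (C) for $k=3$. For $k=4$, we show that each of them holds if and only if $G^c$ avoids two induced subgraphs on eight vertices (Theorem \ref{Thm:small}). For graphs whose complement has no induced $3$-sun, we obtain a classification for all exponents (Corollary \ref{Cor:netfree}). We do not classify the remaining graphs when $k\ge5$.

\section{Linear quotients of intersections of Veronese ideals}\label{sec1}

This section contains the algebraic part of the paper. We first fix some notation. For a monomial $u\in S=K[V]$ and $A\subseteq V$, let $\deg_Au$ be the degree of $u$ in the variables of $A$. We put $u:v=u/\gcd(u,v)$. For a monomial ideal $L$, let $\G(L)$ be its minimal monomial generating set, and let $L|_{x=0}$ be the ideal generated by those $u\in\G(L)$ which are not divisible by $x$. We view it in $K[V\setminus\{x\}]$ or in $S$, as convenient.

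Let $L$ and $M$ be monomial ideals. We say that $L$ has \textit{linear quotients over $M$} if the elements of $\G(L)$ outside $M$ can be ordered as $v_1,\dots,v_r$ so that each ideal $(M+(v_1,\dots,v_{i-1})):v_i$ is generated by a (possibly empty) set of variables. For $M=0$, this is the usual notion of linear quotients. The zero ideal and the unit ideal are regarded as having linear quotients and linear resolution.

We call $x\in V$ a \textit{splitting variable} of $L$ if for each $u\in\G(L|_{x=0})$ there is a variable $y$ dividing $u$ with $xu/y\in L$. Note that for any monomial ideal $J$,
\begin{equation}\label{eq:colon}
J\comp{d}:x=(J:x)\comp{d-1}\qquad\text{if $x$ is a splitting variable of $J\comp{d}$}.
\end{equation}
The next lemma is a relative form of the vertex splitting of Moradi and Khosh-Ahang \cite{MK}; see also \cite[Lemma 3.2]{FMR}.

\begin{Lemma}\label{Lem:split}
Let $x$ be a splitting variable of $L$. If $L:x$ has linear quotients over $M:x$, and $L|_{x=0}$ has linear quotients over $M|_{x=0}$, then $L$ has linear quotients over $M$.
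\end{Lemma}
\begin{proof}
No $w\in\G(L:x)$ belongs to $L$. Otherwise $w/y\in L:x$ for some variable $y$: take $y=x$ if $x$ divides $w$, and use the splitting property if not. Hence $\G(L)$ is the disjoint union of $x\G(L:x)$ and $\G(L|_{x=0})$. Let $w_1,\dots,w_r$ and $v_1,\dots,v_t$ be the two given orders, and consider $xw_1,\dots,xw_r,v_1,\dots,v_t$. The colon ideal at $xw_i$ is $((M:x)+(w_1,\dots,w_{i-1})):w_i$. Since $xv_j\in x(L:x)\subseteq M+(xw_1,\dots,xw_r)$, the colon ideal at $v_j$ is $(x)+((M|_{x=0}+(v_1,\dots,v_{j-1})):v_j)$. All these ideals are generated by variables.
\end{proof}

For $A\subseteq V$, let $Q_A=(x:x\in V\setminus A)$. Given a family $\A=(A_1,\dots,A_m)$ of subsets of $V$, repetitions allowed, and integer \textit{weights} $\kk=(k_1,\dots,k_m)$, we set
$$
J=J(\A,\kk)=\bigcap_{i=1}^mQ_{A_i}^{k_i},
$$
where $Q_A^k=S$ for $k\le0$. A monomial $u$ lies in $J$ if and only if $\deg_{V\setminus A_i}u\ge k_i$ for all $i$. If equality holds, we say that $A_i$ is \textit{tight} for $u$. We will constantly use three immediate consequences of this description.
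\begin{enumerate}
\item[(i)] $J:x$ is obtained by lowering by one the weights of the members avoiding $x$.
\item[(ii)] $J|_{x=0}=J(\A\setminus x,\kk)$, where $\A\setminus x$ is the restriction $(A_i\setminus\{x\})_i$ to $V\setminus\{x\}$.
\item[(iii)] If $y$ divides $u\in J$ and every tight member containing $x$ also contains $y$, then $xu/y\in J$.
\end{enumerate}

A vertex $x\in V$ is a \textit{nest point} of $\A$ if the members containing $x$ form a chain under inclusion. It is a \textit{co-nest point} if the members avoiding $x$ form a chain. Chains may be empty.

\begin{Lemma}\label{Lem:nest}
Let $x$ be a nest point of $\A$, and let $u\ne1$ be a monomial of $J=J(\A,\kk)$ such that $\deg u>k_i$ whenever $x\in A_i$. Then $xu/y\in J$ for some variable $y$ dividing $u$.
\end{Lemma}
\begin{proof}
If no tight member contains $x$, any $y$ works. Otherwise, let $A_i$ be the smallest tight member containing $x$. Then $\deg_{A_i}u=\deg u-k_i>0$, so some $y\in A_i$ divides $u$, and (iii) applies.
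\end{proof}

A \textit{special cycle} of length $n\ge3$ in $\A$ consists of distinct vertices $x_1,\dots,x_n$ and members $B_1,\dots,B_n$ such that $B_i\cap\{x_1,\dots,x_n\}=\{x_i,x_{i+1}\}$, with indices modulo $n$. The family $\A$ is \textit{totally balanced} if it has no special cycle. This property passes to restrictions. Brouwer and Kolen \cite{BK} proved that a totally balanced family on a non-empty set has a nest point; see also \cite{BB}. We need the following known refinement.

\begin{Lemma}\label{Lem:two}
If $\A$ is totally balanced, $|V|\ge2$ and $y\in V$, then $\A$ has a nest point different from $y$.
\end{Lemma}
\begin{proof}
Take two disjoint copies of $\A$ and identify the two copies of $y$. A special cycle of the new family would lie in one copy, so the new family has a nest point. If it is not $y$, we are done. If it is $y$, then every member containing $y$ equals $\{y\}$, and any nest point of $\A\setminus y$ is a nest point of $\A$.
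\end{proof}

\begin{Theorem}\label{Thm:balanced}
If $\A$ is totally balanced, then $J(\A,\kk)$ has linear quotients for all weights $\kk$.
\end{Theorem}
\begin{proof}
Let $J=J(\A,\kk)$, $d\ge0$, $L=J\comp{d}$ and $M=J\comp{d-1}$. We claim that
\begin{enumerate}
\item[(a)] $L$ has linear quotients over $L|_{y=0}$, for each $y\in V$,
\item[(b)] $L$ has linear quotients over $M$.
\end{enumerate}
The theorem follows from (b) by listing $\G(J)$ degree by degree. Indeed, the elements of $\G(L)$ outside $M$ are the minimal generators of $J$ of degree $d$, and a monomial of degree at least $d$ lies in $M$ exactly when it is divisible by a generator of $J$ of degree less than $d$.

Both claims are clear if $d\le1$ or $|V|\le1$. We assume $d,|V|\ge2$ and use induction on $|V|+d$.

\medskip
(a) By Lemma \ref{Lem:two}, there is a nest point $x\ne y$. If some member containing $x$ has weight at least $d$, then $x$ divides no element of $\G(L)$, and we apply induction to $\A\setminus x$. Otherwise, $x$ is a splitting variable of $L$ by Lemma \ref{Lem:nest}, and so $L:x=(J:x)\comp{d-1}$. Setting $y=0$ commutes with taking the colon by $x$ and with setting $x=0$. Hence the claim follows from the induction hypothesis and Lemma \ref{Lem:split}.

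\medskip
(b) Let $x$ be a nest point. If all members containing $x$ have weight at most $d-2$, then $x$ is a splitting variable of both $L$ and $M$ by Lemma \ref{Lem:nest}. We conclude by (\ref{eq:colon}), the induction hypothesis and Lemma \ref{Lem:split}.

Suppose that some member containing $x$ has weight at least $d-1$. Then $x$ divides no element of $\G(M)$, and $x^2$ divides no element of $\G(L)$. We first list the elements of $\G(L|_{x=0})$ outside $M$, in an order given by the induction hypothesis for $\A\setminus x$. Then we list the elements of $\G(L)$ divisible by $x$, in an order given by (a) with $y=x$, skipping those in $M$. Let $v$ be a listed generator of the second kind. The colon ideal at $v$ is the sum of $M:v$ and the colon ideal at $v$ in (a). So it suffices to prove that $M:v\subseteq L|_{x=0}:v$.

Let $u\in\G(M)$. The monomials $u$ and $v/x$ are distinct, have degree $d-1$ and are not divisible by $x$. Thus some variable $z\ne x$ has larger exponent in $v$ than in $u$. Then $zu\in L|_{x=0}$ and $zu:v=u:v$, as required.
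\end{proof}

Co-nest points can be removed as well. This will be needed in Section \ref{sec4}.

\begin{Lemma}\label{Lem:conest}
Let $x$ be a co-nest point of $\A$. If $J(\A\setminus x,\kk')$ has linear quotients for all $\kk'\le\kk$, then $J=J(\A,\kk)$ has linear quotients.
\end{Lemma}
\begin{proof}
Put $J_p=(J:x^p)|_{x=0}$ for $p\ge0$, and $J_{-1}=0$. These ideals form an increasing sequence and have linear quotients by assumption. The set $\G(J)$ consists of the monomials $x^pw$ with $w\in\G(J_p)$ and $w\notin J_{p-1}$. Order them by increasing $p$, and for fixed $p$ by a linear quotients order of $J_p$. The colon ideal at $x^pw$ is the sum of $J_{p-1}:w$ and the colon ideal at $w$ in the order of $J_p$. It remains to show that $J_{p-1}:w$ is generated by variables when $p\ge1$.

Since $x^{p-1}w\notin J$, some member avoiding $x$ is tight for $x^pw$. Let $A$ be the largest such member, and let $u\in\G(J_{p-1})$. Then $\deg_{V\setminus A}(x^{p-1}u)\ge\deg_{V\setminus A}(x^pw)$, so some $z\notin A\cup\{x\}$ divides $u:w$. Every tight member avoiding $x$ is contained in $A$, and hence avoids $z$. By (iii), $zx^{p-1}w\in J$, that is, $z\in J_{p-1}:w$.
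\end{proof}

\begin{Corollary}\label{Cor:small}
The ideal $J=J(\A,\kk)$ has linear quotients in each of the following cases.
\begin{enumerate}
\item[(a)] $\A$ consists of a chain and at most two further members.
\item[(b)] All weights are at most $1$, and the restriction of $\A$ to any non-empty subset of $V$ has a nest point or a co-nest point.
\end{enumerate}
\end{Corollary}
\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. In (b), we first discard the members of non-positive weight, and we may assume that some member remains. If there is a co-nest point, we are done by Lemma \ref{Lem:conest}. Suppose there is none.

(a) The members of a special cycle are pairwise incomparable. So a special cycle would have length three and would contain two members outside the chain. A common vertex of these two would be a co-nest point. Hence $\A$ is totally balanced, and Theorem \ref{Thm:balanced} applies.

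(b) If some vertex lies in no member, call it $x$. If not, then all monomials of $J$ have degree at least two, and we let $x$ be any nest point. In both cases $x$ is a splitting variable of $J$ by Lemma \ref{Lem:nest}, and $J:x$ is either $S$ or a monomial prime ideal. Now apply Lemma \ref{Lem:split}.
\end{proof}

Case (a) covers any intersection of three Veronese ideals. Such ideals were shown to be componentwise linear in \cite{FVT}.

\section{Symbolic powers and strongly chordal graphs}\label{sec2}

We now turn to edge ideals. For a graph $G$ on $V$, the associated primes of $I(G)$ are the ideals $Q_C$, where $C$ is a maximal clique of $G^c$. Thus $I(G)^{(k)}=\bigcap_CQ_C^k$, and it makes no difference whether $C$ runs over the maximal cliques or over all cliques. For a monomial $u$,
\begin{equation}\label{eq:member}
u\in I(G)^{(k)}\iff\deg_Cu\le\deg u-k\ \text{ for all cliques $C$ of $G^c$}.
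\end{equation}

For $n\ge3$, an \textit{$n$-sun} is a chordal graph on $2n$ vertices $x_1,\dots,x_n,y_1,\dots,y_n$ in which, with indices modulo $n$, the vertex $x_i$ is adjacent to $x_{i+1}$, and the neighbors of $y_i$ are exactly $x_i$ and $x_{i+1}$. The cliques $\{y_i,x_i,x_{i+1}\}$ are its \textit{outer triangles}. The sun is \textit{complete} if $\{x_1,\dots,x_n\}$ is a clique. Up to isomorphism, there is one $3$-sun and there are two $4$-suns. The following result of Farber \cite{Fa} may be taken as the definition of \textit{strongly chordal} graphs.

\begin{Proposition}\label{Prop:Farber}
For a graph $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is strongly chordal.
\item[(b)] $H$ is chordal and has no induced complete sun.
\item[(c)] The family of maximal cliques of $H$ is totally balanced.
\end{enumerate}
\end{Proposition}

The outer triangles of a sun form a special cycle. Hence every $n$-sun contains an induced complete $m$-sun for some $m\le n$.

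\begin{Theorem}\label{Thm:main}
Let $G$ be the complement of a strongly chordal graph. Then $\bigcap_{P\in\Ass I(G)}P^{k_P}$ has linear quotients for all positive integers $k_P$. In particular, $I(G)^{(k)}$ has linear quotients, and is componentwise linear, for all $k\ge1$.
\end{Theorem}
\begin{proof}
Apply Theorem \ref{Thm:balanced} to the family of maximal cliques of $G^c$, which is totally balanced by Proposition \ref{Prop:Farber}.
\end{proof}

Theorem \ref{Thm:main} contains \cite[Theorem 2.3]{FMR}. Indeed, interval graphs are strongly chordal \cite{Fa}. Moreover, in a graph with an induced complete sun, the cliques $\{y_1,x_1,x_2\}$, $\{y_2,x_2,x_3\}$ and $\{x_1,\dots,x_n\}$ extend to three distinct maximal cliques containing $x_2$, two of which share an edge. So such a graph belongs to neither of the other two families.

For the converse direction we use the \textit{restriction lemma} \cite[Lemma 4.4]{HHZ2}: if a monomial ideal $L$ has linear resolution and $w$ is a monomial, then the ideal $L^{\le w}$ generated by the elements of $\G(L)$ dividing $w$ has linear resolution. For complete suns, part (a) below is due to Ahmed and Namiq \cite[Proposition 6.4]{AN}.

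\begin{Proposition}\label{Prop:obstructions}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] Let $n\ge4$. If $G^c$ has an induced $n$-sun, which is complete in case $n>4$, then $I(G)^{(n)}$ is not componentwise linear.
\item[(b)] If $G^c$ has an induced subgraph obtained from two disjoint $3$-suns by identifying a vertex of degree two of each, then $I(G)^{(6)}$ is not componentwise linear.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Let $L=I(G)^{(n)}\comp{n+2}$, and let $w$ be the product of the vertices of the sun. Let $u\in\G(L^{\le w})$ have degree $a$ in the $x_i$ and degree $b$ in the $y_i$. By (\ref{eq:member}), $u$ has degree at most two on each clique. Thus $a\le2$ if the sun is complete. If $n=4$, summing over the outer triangles gives $2a+b\le8$, and again $a\le 2$ because $a+b=6$. As $b\le n$, we get $a=2$ and $b=n$. Now (\ref{eq:member}) gives $L^{\le w}=y_1\cdots y_nI(C_n^c)$, where $C_n$ is the cycle $x_1,\dots,x_n$. By Fr\"oberg's theorem, this ideal does not have linear resolution.

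(b) Mark the vertices of the second sun with primes, and let $z=y_3=y_3'$. Put $L=I(G)^{(6)}\comp{8}$, $y=y_1y_2y_1'y_2'$ and $w=yz^2\prod_{i=1}^3x_ix_i'$. Let $u\in\G(L^{\le w})$ have degree $b$ in the variables of $y$. Each of the other seven vertices lies in two of the six outer triangles, so $b+2(8-b)\le12$. Hence $b=4$, and $u$ has degree exactly two on each outer triangle. Solving these six equations and checking (\ref{eq:member}) on the two inner triangles, we find
$$
L^{\le w}=y\,(x_1x_3x_1'x_3',\ x_2x_2'z^2).
$$
This ideal does not have linear resolution.
\end{proof}

We say that a class of graphs is \textit{closed under gluing} if it contains each graph obtained from disjoint copies of two of its members, possibly equal, by identifying one vertex of each. Forests and block graphs are examples. So are strongly chordal graphs, since cycles and suns have no cut vertex.

\begin{Corollary}\label{Cor:optimal}
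For a class $\mathcal{K}$ of graphs closed under gluing, the following are equivalent.
\begin{enumerate}
\item[(a)] Every graph in $\mathcal K$ is strongly chordal.
\item[(b)] $I(H^c)^{(k)}$ has linear quotients for all $H\in\mathcal K$ and all $k\ge1$.
\item[(c)] $I(H^c)^{(k)}$ is componentwise linear for all $H\in\mathcal K$ and all $k\ge1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By Theorem \ref{Thm:main}, only (c)$\Rightarrow$(a) needs proof. Let $H\in\mathcal K$. By Fr\"oberg's theorem, $H$ is chordal. By Proposition \ref{Prop:obstructions}(a), it has no induced complete $n$-sun with $n\ge4$. If $H$ had an induced $3$-sun, then gluing two copies of $H$ at $y_3$ would contradict Proposition \ref{Prop:obstructions}(b).
\end{proof}

The closure hypothesis cannot be omitted.

\begin{Example}\rm
Let $H$ be the $3$-sun. Each $x_i$ lies in all but one of the four maximal cliques, so it is a co-nest point. After $x_1,x_2,x_3$ are deleted, the members are pairwise disjoint. By Lemma \ref{Lem:conest} and Theorem \ref{Thm:balanced}, all symbolic powers of $I(H^c)$ have linear quotients, although $H$ is not strongly chordal.
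\end{Example}

\section{The linear components of symbolic powers of edge ideals}\label{sec3}

In this section, we determine the degrees in which (B) holds for all cochordal graphs. To make an induction possible, we enlarge the class of ideals under consideration. Nested cliques also serve as auxiliary data in Selvaraja's work on tolerance complexes of chordal graphs \cite{Se}.

Let $H$ be a chordal graph on $V$ and let $s\ge0$. An \textit{$s$-system} is a list of pairs $(A_1,k_1),\dots,(A_p,k_p)$, with $p\ge0$, where each $A_i$ is a possibly empty clique of $H$ and $k_i>s$, subject to the following condition:
\begin{center}
if $k_i>s+1$, then $A_i\subseteq A_j$ and $k_j=k_i-1$ for some $j$.
\end{center}
We fix one such $j$ and call it the \textit{parent} of $i$. The \textit{ancestors} of $i$ are $i$ itself, its parent, the parent of its parent, and so on. There are $k_i-s$ of them. To an $s$-system we attach the ideal
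\begin{equation}\label{eq:system}
J=I(H^c)^{(s)}\cap Q_{A_1}^{k_1}\cap\dots\cap Q_{A_p}^{k_p}.
\end{equation}
This is the ideal $J(\A,\kk)$ of the family formed by the $A_i$ and, if $s\ge1$, by the maximal cliques of $H$ with weight $s$.

\begin{Lemma}\label{Lem:count}
Let $u$ be a monomial in the ideal \textup{(\ref{eq:system})}, and let $T$ be a non-empty set of indices $i$ such that $A_i$ is tight for $u$. Suppose that a set $C\subseteq V$ contains $A_i$ for all $i\in T$ and satisfies $\deg_{V\setminus C}u\ge s$. Then $D=\bigcap_{i\in T}A_i$ satisfies $\deg_{V\setminus D}u\le s+|\overline T|$, where $\overline T$ is the set of all ancestors of elements of $T$.
\end{Lemma}
\begin{proof}
If $T=\{i\}$, both sides equal $k_i$. Otherwise, write $T=T'\cup\{i\}$ with $i\notin T'$, and let $D'=\bigcap_{j\in T'}A_j$. If $i$ has an ancestor in $\overline{T'}$, let $j$ be the one of largest weight and put $(B,h)=(A_j,k_j)$. If not, put $(B,h)=(C,s)$. In both cases $D'\cup A_i\subseteq B$, $\deg_{V\setminus B}u\ge h$ and $|\overline T|-|\overline{T'}|=k_i-h$. Therefore
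$$
\deg_{V\setminus D}u-\deg_{V\setminus D'}u\le\deg_{B\setminus A_i}u\le k_i-h,
$$
and the assertion follows by induction on $|T|$.
\end{proof}

\begin{Proposition}\label{Prop:system}
For the ideal $J$ in \textup{(\ref{eq:system})}, the component $J\comp{d}$ has linear quotients whenever $d\ge2s+p-1$.
\end{Proposition}
\begin{proof}
We use induction on $|V|+d$. We may assume that $d\ge1$ and that $L=J\comp{d}$ is non-zero. If $s=p=0$, then $L$ is a power of the graded maximal ideal, so we exclude this case as well. For $x\in V$, let $q(x)$ be the number of indices $i$ with $x\in A_i$.

First we choose a vertex $x$ with
\begin{equation}\label{eq:choice}
d>s+q(x).
\end{equation}
Suppose that $s\ge1$. Since $L\ne0$, the graph $H$ is not complete. By Dirac's theorem \cite{Di}, it has two non-adjacent simplicial vertices. No clique contains both, so one of them, say $x$, satisfies $q(x)\le p/2$. We have $d-s-q(x)\ge(s-1)+(p-q(x))$, which is positive unless $s=1$ and $p=0$. In that case $J=I(H^c)$ and $L\ne0$ forces $d\ge2$. So (\ref{eq:choice}) holds. Let $C=N_H[x]$ be the closed neighborhood of $x$. It is the only maximal clique containing $x$.

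Suppose that $s=0$, and put $C=V$. If $q(x)\le p-2$ for some $x$, we choose this vertex. Otherwise, the sets $V\setminus A_i$ are pairwise disjoint. Then $L\ne0$ forces them to be non-empty and forces $d\ge p$, and we choose any $x\notin A_1$. In both cases (\ref{eq:choice}) holds and $q(x)<p$.

Next we show that $x$ is a splitting variable of $L$. Let $u\in\G(L)$, and let $D$ be the intersection of the tight members containing $x$, with $D=V$ if there are none. If $x\in A_i$, then $A_i\subseteq C$, and $x\in A_j$ for every ancestor $j$ of $i$. So Lemma \ref{Lem:count} gives $\deg_{V\setminus D}u\le s+q(x)$ if some $A_i$ containing $x$ is tight. If no such $A_i$ is tight, then $\deg_{V\setminus D}u\le s$. By (\ref{eq:choice}), some $y\in D$ divides $u$, and $xu/y\in L$ by (iii).

The ideal $J|_{x=0}$ comes from an $s$-system of $H\setminus x$ with $p$ pairs. Hence $L|_{x=0}$ has linear quotients by induction. In view of (\ref{eq:colon}) and Lemma \ref{Lem:split}, it remains to show that $J:x$ comes from an $s'$-system with $p'$ pairs, where $2s'+p'\le2s+p-1$.

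In $J:x$, the weight of $A_i$ is $k_i'=k_i$ if $x\in A_i$, and $k_i'=k_i-1$ otherwise. Discard each index $i$ with $x\notin A_i$ which has a parent $j$ with $x\in A_j$. This does not change the ideal, because $A_i\subseteq A_j$ and $k_i'=k_j'$. Let $i$ be a remaining index with parent $j$. Then $k_j'=k_i'-1$, and if $j$ was discarded, the parent of $j$ can serve as the new parent of $i$. Thus only the indices with $k_i=s+1$ need further attention.

If $s\ge1$, put $s'=s-1$. The maximal cliques other than $C$ now have weight $s'$, and we add the pair $(C,s)$ to the list. An index with $k_i=s+1$ needs no parent if $x\notin A_i$, and has the new pair as a parent if $x\in A_i$. This gives an $s'$-system with $p'\le p+1$.

If $s=0$, put $s'=0$ and also discard the indices with $k_i'=0$; they are not needed as parents. This gives a $0$-system. Among the indices with $x\notin A_i$, one of least weight has been discarded, so $p'\le p-1$.
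\end{proof}

\begin{Theorem}\label{Thm:degrees}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] For every cochordal graph $G$ and every $d\ge2k-1$, the ideal $I(G)^{(k)}\comp{d}$ has linear quotients.
\item[(b)] If $k\ge4$, there is a cochordal graph $G$ on $k+4$ vertices such that none of the ideals $I(G)^{(k)}\comp{d}$ with $k+2\le d\le2k-2$ has linear resolution.
\end{enumerate}
Consequently, $I(G)^{(k)}\comp{d}$ has linear resolution for all cochordal graphs $G$ if and only if $d\le k+1$ or $d\ge2k-1$.
\end{Theorem}
\begin{proof}
(a) This is the case $s=k$, $p=0$ of Proposition \ref{Prop:system}.

(b) Let $G^c$ consist of isolated vertices $z_1,\dots,z_{k-4}$ and of the $4$-sun in which $x_1,x_3$ are adjacent and $x_2,x_4$ are not. Write $d=k+t$ with $2\le t\le k-2$, and put
$$
L=I(G)^{(k)}\comp{d},\qquad f=y_1y_2y_3y_4z_1\cdots z_{k-t-2},\qquad w=f\cdot(x_1x_2x_3x_4)^t.
$$
Let $u\in\G(L^{\le w})$ have degree $a$ in the $x_i$ and degree $b$ in the $y_i$. Then $a+b\ge2t+2$ and $b\le4$. Summing (\ref{eq:member}) over the outer triangles gives $2a+b\le4t$. Hence all these inequalities are equalities. So $f$ divides $u$, and $u$ has degree $t$ on each outer triangle. It follows that $u=f\cdot(x_1x_3)^j(x_2x_4)^{t-1-j}$ for some $j\ge0$. Such a monomial has degree $t-1+j$ on the two inner triangles, so it lies in $L$ if and only if $j\le1$. Therefore
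$$
L^{\le w}=f\cdot(x_2x_4)^{t-2}\cdot(x_1x_3,\ x_2x_4),
$$
and $L$ does not have linear resolution by the restriction lemma.

The last assertion follows from (a), (b) and \cite[Theorem 1.2]{AN}, which treats $d\le k+1$.
\end{proof}

If $G$ is cochordal and has an edge, then the largest degree of a minimal generator of $I(G)^{(k)}$ is $2k$ by \cite[Theorem 1.1]{FMR}. Thus $I(G)^{(k)}\comp{2k}$ is the truncation of $I(G)^{(k)}$ in degree $2k$, and Theorem \ref{Thm:degrees}(a) recovers the equality $\reg I(G)^{(k)}=2k$ of \cite[Theorem 1.1]{AN}.

\section{The third and fourth symbolic powers of edge ideals}\label{sec4}

Theorem \ref{Thm:degrees} already proves (B) for $k=3$. In this section, we prove the stronger statement (C) for $k=3$ and treat the case $k=4$.

Let $H$ be a chordal graph and fix $k\ge1$. Let $F$ be an induced subgraph of $H$, let $y_1,\dots,y_r$ be distinct, pairwise non-adjacent simplicial vertices of $F$, with $0\le r\le k$, and put $A_i=N_F[y_i]$. In $K[V(F)]$ we have
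\begin{equation}\label{eq:marked}
I(F^c)^{(k)}:y_1\cdots y_r\ =\ I(F^c)^{(k-r)}\cap\bigcap_{i=1}^rQ_{A_i}^{k-r+1},
\end{equation}
because $A_i$ is the only maximal clique containing $y_i$, and it contains no other $y_j$. We call the ideal (\ref{eq:marked}) \textit{terminal} if $r=k$, or if each simplicial vertex of $F$ lies in some $A_i$.

\begin{Lemma}\label{Lem:terminal}
If all terminal ideals have linear quotients, then $I(H^c)^{(k)}$ has linear quotients.
\end{Lemma}
\begin{proof}
We show by induction on $|V(F)|+k-r$ that each ideal $J$ of the form (\ref{eq:marked}) has linear quotients. If $J$ is not terminal, then $r<k$ and $F$ has a simplicial vertex $x$ outside all $A_i$. The only maximal clique containing $x$ has weight $k-r$. By (\ref{eq:member}), all monomials in $I(F^c)^{(k-r)}$ have degree greater than $k-r$. So $x$ is a splitting variable of $J$ by Lemma \ref{Lem:nest}. The ideal $J:x$ is obtained by taking $y_{r+1}=x$, and $J|_{x=0}$ by replacing $F$ with $F\setminus x$. We conclude by Lemma \ref{Lem:split}.
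\end{proof}

The maximal cliques of a chordal graph are the nodes of a \textit{clique tree} $T$. This means that for each vertex $x$, the nodes containing $x$ form a subtree $T_x$; see \cite{Ga}. For a disconnected graph, one joins clique trees of the components by arbitrary edges.

\begin{Lemma}\label{Lem:leaves}
Let $J$ be a non-zero terminal ideal.
\begin{enumerate}
\item[(a)] If $r=k$, then $J=Q_{A_1}\cap\dots\cap Q_{A_k}$, and each special cycle of length $n$ in $(A_1,\dots,A_k)$ yields an induced $n$-sun of $F$.
\item[(b)] If $r<k$, then each leaf of a clique tree $T$ of $F$ is one of the $A_i$, and $F$ has no induced $n$-sun with $n>r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The formula is (\ref{eq:marked}). Each $y_i$ lies in only one member, so it is not a vertex of the special cycle. The vertices of the cycle, together with the $y_i$ belonging to its members, induce an $n$-sun.

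(b) Since $J\ne0$, the graph $F$ is not complete. A leaf of $T$ contains a vertex outside the neighboring node, and hence outside all other nodes. This vertex is simplicial, so it lies in some $A_i$, and the leaf equals $A_i$.

Now let $v_1,\dots,v_n$ be the vertices of degree two of an induced $n$-sun, and choose nodes $t_i\in T_{v_i}$. Deleting $v_i$ and its two neighbors from the sun leaves a connected graph. So the nodes $t_j$ with $j\ne i$ lie in a subtree avoiding $t_i$. Thus $t_1,\dots,t_n$ are distinct leaves of the subtree which they span, and $T$ has at least $n$ leaves.
\end{proof}

For $k=4$ we need one more family of ideals with linear quotients.

\begin{Lemma}\label{Lem:spider}
Let $T$ be a tree with exactly three leaves. Let $\A=(B_t)_{t\in T}$ be a family of subsets of $V$ such that $T_x=\{t:x\in B_t\}$ is a non-empty subtree for each $x\in V$. Give weight $2$ to the leaves and weight $1$ to the other nodes. Then $J=J(\A,\kk)$ has linear quotients.
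\end{Lemma}
\begin{proof}
We may assume that $J\ne0$. The hypothesis passes to $\A\setminus x$. By induction on $|V|$ and Lemma \ref{Lem:split}, it suffices to find a splitting variable $x$ such that $J:x$ has linear quotients. Let $c$ be the node of degree three. The components of $T\setminus c$ are three paths, which we call \textit{legs}. We order each leg increasingly from its leaf towards $c$.

Suppose first that all monomials of $J$ have degree at least three. Since $J\ne0$, we have $B_c\ne V$. So some leg $\Lambda$ contains one of the subtrees $T_x$. Among the vertices $x$ with $T_x\subseteq\Lambda$, choose one for which $e=\max T_x$ is least. Then the sets $B_t$ with $t\in\Lambda$ and $t\le e$ form an increasing chain. Hence $x$ is a nest point, and it is a splitting variable by Lemma \ref{Lem:nest}. Each member of positive weight in $J:x$ belongs to this chain or sits at one of the two other leaves. So Corollary \ref{Cor:small}(a) applies.

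Suppose now that $J$ contains a monomial of degree two. Let $W$ be the set of vertices $z$ such that $T_z$ contains no leaf. Pairwise intersecting subtrees of a tree have a common node. Therefore a monomial $u$ lies in $J$ if and only if $\deg_{V\setminus B_t}u\ge2$ for the three leaves $t$, and $u$ is divisible by two variables $z,z'$ with $T_z\cap T_{z'}=\emptyset$. If $\deg u=2$, then $z,z'\in W$, and one of $T_z,T_{z'}$ lies in a leg. Fix such a leg $\Lambda$. Among the vertices $x\in W$ with $T_x\subseteq\Lambda$, choose one for which $e=\max T_x$ is least.

We check that $x$ is a splitting variable. Let $u\in\G(J|_{x=0})$, and let $z,z'$ be as above. If $\deg u\ge3$, then $xu/y\in J$ for any variable $y$ dividing $u/(zz')$, because $x\in W$. Let $u=zz'$. By the choice of $x$, each subtree $T_v$ with $v\in W$ which meets $T_x$ contains $e$. So one of $T_z,T_{z'}$ is disjoint from $T_x$, and $xz\in J$ or $xz'\in J$.

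In $J:x$ all weights are at most $1$, and the members of weight $1$ sit at nodes of $\Lambda$ or at the two other leaves. Restrict these members to a non-empty set $U\subseteq V$. If $T_v\subseteq\Lambda$ for some $v\in U$, then such a vertex with least $\max T_v$ is a nest point, as in the first case. Otherwise, the restricted members along $\Lambda$ form a chain. By the proof of Corollary \ref{Cor:small}(a), the restricted family then has a co-nest point or is totally balanced, and in the latter case it has a nest point. Hence $J:x$ has linear quotients by Corollary \ref{Cor:small}(b).
\end{proof}

\begin{Theorem}\label{Thm:small}
Let $G$ be a cochordal graph.
\begin{enumerate}
\item[(a)] $I(G)^{(k)}$ has linear quotients for $k\le3$.
\item[(b)] $I(G)^{(4)}$ has linear quotients if and only if it is componentwise linear, if and only if $G^c$ has no induced $4$-sun.
\item[(c)] If $G^c$ has no induced complete $n$-sun with $3\le n\le k$, then $I(G)^{(k)}$ has linear quotients.
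\end{enumerate}
\end{Theorem}
\begin{proof}
Let $H=G^c$. By Lemma \ref{Lem:terminal}, in order to obtain linear quotients it suffices to consider a non-zero terminal ideal $J$. If $r<k$ and $r\le2$, then $F$ is strongly chordal by Lemma \ref{Lem:leaves}(b), and $J$ has linear quotients by Theorem \ref{Thm:balanced}. So we may assume that $r=k$ or $r\ge3$.

\medskip
(a) Here $r=k\le3$. Apply Lemma \ref{Lem:leaves}(a) and Corollary \ref{Cor:small}(a).

\medskip
(b) By Proposition \ref{Prop:obstructions}(a), we only need to prove linear quotients when $H$ has no induced $4$-sun. Let $r=3$. If a clique tree of $F$ has only two leaves, then the proof of Lemma \ref{Lem:leaves}(b) shows that $F$ has no induced sun, and Theorem \ref{Thm:balanced} applies. Otherwise, its leaves are $A_1,A_2,A_3$, and Lemma \ref{Lem:spider} applies.

Let $r=4$. By Lemma \ref{Lem:leaves}(a), the family $(A_1,\dots,A_4)$ has no special cycle of length four. We verify the condition of Corollary \ref{Cor:small}(b) for a restriction $(A_1',\dots,A_4')$. A vertex in at most one member is a nest point, and a vertex in at least three members is a co-nest point. So assume that each vertex lies in exactly two members. Let $\Gamma$ be the graph on $\{1,2,3,4\}$ in which $i\neq j$ are adjacent if $A_i'\cap A_j'\ne\emptyset$. A $4$-cycle of $\Gamma$ would give a special cycle of length four. Hence $\Gamma$ has no $4$-cycle, and so it has a node $i$ of degree at most one. If $i$ is isolated, then $A_i'=\emptyset$ and every vertex is a co-nest point. If $j$ is the only neighbor of $i$, then $A_i'\subseteq A_j'$ and every vertex of $A_i'$ is a nest point.

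\medskip
(c) By the observation after Proposition \ref{Prop:Farber}, $H$ has no induced $n$-sun with $n\le k$. By Lemma \ref{Lem:leaves}, the family $(A_1,\dots,A_k)$ is totally balanced if $r=k$, and $F$ is strongly chordal if $r<k$. In both cases Theorem \ref{Thm:balanced} applies.
\end{proof}

Combining Theorem \ref{Thm:small}(c) with Proposition \ref{Prop:obstructions}(a) and Fr\"oberg's theorem, we obtain the following classification.

\begin{Corollary}\label{Cor:netfree}
Let $G$ be a graph such that $G^c$ has no induced $3$-sun, and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $I(G)^{(j)}$ has linear quotients for $1\le j\le k$.
\item[(b)] $I(G)^{(j)}$ is componentwise linear for $1\le j\le k$.
\item[(c)] $G^c$ is chordal and has no induced complete $n$-sun with $4\le n\le k$.
\end{enumerate}
In particular, all symbolic powers of $I(G)$ are componentwise linear if and only if $G^c$ is strongly chordal.
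\end{Corollary}

\end{document}
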